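\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{\mathbb {RP}}}
\newcommand{\vol}{{\rm vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem{innertheorem}{Theorem}
\newenvironment{maintheorem}[1]
    {\renewcommand\theinnertheorem{#1}\innertheorem}
    {\endinnertheorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Geodesic reversibility and Minkowski's inequality]
{Geodesically reversible Finsler metrics and Minkowski's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez Paiva proved that a geodesically reversible Zoll Finsler metric
differs from a reversible one by an exact $1$-form, and deduced the solution
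of Hilbert's fourth problem for asymmetric metrics on projective space. We
give a shorter proof. By Minkowski's inequality, the opposite of a unit vector
has average length at least one, with equality only for metrics that are
reversible up to a $1$-form. Averaging along the closed geodesics shows that
equality holds. The same inequality removes the restriction on the dimension
from his theorems on metrics without integrals of motion.
\end{abstract}

\maketitle

\begin{flushright}
\begin{small}
{\it The road up and the road down are one and the same.}\\
--- Heraclitus (Fragment 60)
\end{small}
\end{flushright}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

Hilbert's fourth problem concerns {\it projective metrics}: distance
functions, symmetric or not, for which oriented lines are geodesics
(see~\cite{Busemann}). \'Alvarez Paiva~\cite{AP13,AP21} discovered that on the
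whole of projective space the asymmetry of such a metric is always of a
trivial kind. The purpose of this note is to simplify the proof of this result
and of the theorem on Zoll manifolds that lies behind it. All our manifolds
are connected and of dimension $n\geq 2$, and the lines of the sphere are its
great circles.

\begin{maintheorem}{I}[\'Alvarez Paiva]\label{projective}
Let $M$ be $\RP^n$ or $S^n$. Every projective Finsler metric on $M$ is a
reversible projective Finsler metric plus an exact $1$-form. For every
continuous projective metric $d$ on $M$ there is a continuous function $f$
with $d(x,y)-d(y,x)=f(y)-f(x)$ for all $x,y\in M$.
\end{maintheorem}

According to~\cite{AP21}, the smooth two-dimensional case was first obtained
by Berck, in unpublished work that uses an integral transform. The general
case is a consequence of a theorem in which lines play no role.

\begin{definition}
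A Finsler metric is {\it geodesically reversible} (Bryant~\cite{Bryant}) if
each of its geodesics, traversed backwards, is a geodesic up to
parametrization. It is {\it Zoll} if all its unit-speed geodesics are periodic
with the same least period.
\end{definition}

\begin{maintheorem}{II}[\'Alvarez Paiva]\label{Zoll}
Let $F$ be a geodesically reversible Zoll Finsler metric of class $C^k$,
$2\leq k\leq\infty$, on a manifold $M$. Then $F=F^S+df$, where $F^S$ is a
reversible Zoll Finsler metric and $f$ is a $C^{k+1}$ function on $M$.
\end{maintheorem}

The proof in~\cite{AP21}, given for smooth metrics, joins $F$ to its reverse
$F_-(v):=F(-v)$ by a path of Zoll metrics. The Holmes-Thompson volume is
constant along this path because, suitably normalized, it is an integer: a
characteristic number of the circle bundle over the manifold of geodesics
(Boothby and Wang~\cite{BW}, Weinstein~\cite{Weinstein}). The equality case of
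the Brunn-Minkowski inequality then shows that $F-F_-$ is a $1$-form. The
earlier version~\cite{AP13} obtains the equality of volumes from the solution
of the weak Blaschke conjecture.

We keep \'Alvarez Paiva's idea of forcing equality in a convex-geometric
inequality on every cotangent space. However, we replace the volume by a mixed
volume, namely the integral of $F_-$ over the unit vectors of $F$. Since this
quantity is {\it linear} in $F_-$, it can be computed one geodesic at a time.
A single application of Fubini's theorem thus takes the place of the path of
metrics, the manifold of geodesics, and the integrality theorem. The only
convex geometry we need is Minkowski's first inequality, the differentiated
form of the inequality used in~\cite{AP21}. For Theorem~\ref{projective} even
this can be replaced by Parseval's identity.

The same tools apply to metrics with the opposite kind of dynamics. By an
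{\it integral of motion} we mean a function on the manifold of oriented
tangent directions that is constant along geodesics.

\begin{maintheorem}{III}\label{no-integrals}
Let $F_1$ and $F_2$ be $C^2$ Finsler metrics with the same oriented
unparametrized geodesics. If every continuous integral of motion is constant,
then $F_2=cF_1+\beta$ for a constant $c>0$ and a closed $1$-form $\beta$.
\end{maintheorem}

This contains Theorems~III to~VI of~\cite{AP21}, each of which assumes either
that the metrics are reversible or that the dimension is at most three.

Several ingredients are borrowed. Averaging the length of one metric along the
geodesic flow of another is a familiar device in Riemannian geometry (see
Katok~\cite{Katok} and Croke and Dairbekov~\cite{CD}). Lemma~\ref{closed} is
well known (see Crampin~\cite{Crampin} and~\cite[Section~3]{AP21}). The
passage from smooth to continuous metrics follows~\cite{AP21} and rests on the
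smoothing method of Pogorelov~\cite{Pogorelov} (see also
Szab\'o~\cite{Szabo}). We carry it out in full because those two references
deal with symmetric metrics.

Section~\ref{mixed} contains two lemmas. Theorems~\ref{Zoll}
and~\ref{projective} are proved in Section~\ref{Zoll-metrics}.
Section~\ref{integrals}, on which they do not depend, is devoted to
Theorem~\ref{no-integrals}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mixed volumes and geodesic reversibility}\label{mixed}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A {\sl Finsler metric} of class $C^k$ $(k\geq2)$ is a function $F:TM\to\R$
that is positively homogeneous of degree one and, off the zero section, is
positive and $C^k$, with the fiberwise Hessian of $F^2$ positive-definite. Its
Hamiltonian and its {\sl unit co-disc bundle} are
$$
H(\xi):=\max\{\xi(v):v\in T_xM,\ F(v)=1\}\quad(\xi\in T_x^*M),
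\qquad D^*M:=\{H\leq1\}.
$$
The fiber $D_x^*M$ is the convex body whose support function is $F|_{T_xM}$.
For $\xi\neq0$ the maximum is attained at the single vector
$v(\xi)=\partial H/\partial\xi$, which depends only on the ray through $\xi$.

The {\sl geodesic flow} $\phi_t$ is the Hamiltonian flow of $H$ off the zero
section. The orbit of $\xi$ projects to a unit-speed geodesic whose velocity
at time $t$ is $v(\phi_t\xi)$. The flow preserves $H$ and, by Liouville's
theorem, the symplectic measure $dx\,d\xi$.

\subsection{The average length of opposite vectors}
Given convex bodies $K,L\subset\R^n$ with non-empty interior, consider the
mixed volume
$$
V_1(K,L):=\frac1n\int_{\partial K}h_L(u)\,dA ,
$$
where $h_L$ is the support function of $L$, and $u$ and $dA$ are the outer
unit normal and the area element of $\partial K$. We use the following
classical result (see Section~5.1 and Theorem~7.2.1 in~\cite{Schneider}).

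\begin{theorem}[Minkowski's first inequality]\label{Minkowski}
We have
$$
V_1(K,L)^n\geq\vol(K)^{n-1}\,\vol(L),
$$
with equality if and only if $L=cK+b$ for some $c>0$ and $b\in\R^n$.
\end{theorem}

\begin{lemma}\label{average}
At every point $x$ of a Finsler manifold $(M,F)$,
$$
\int_{D_x^*M}\bigl(F(-v(\xi))-1\bigr)\,d\xi\geq0 .
$$
If equality holds, then $F-F_-$ is linear on $T_xM$.
\end{lemma}

\begin{proof}
Identify $T_xM$ and $T_x^*M$ with $\R^n$ by means of dual bases and put
$K=D_x^*M$, so that $F=h_K$ and $F_-=h_{-K}$. At a point $\xi\in\partial K$
with outer unit normal $u$ we have $v(\xi)=u/F(u)$. The tangent hyperplane at
$\xi$ lies at distance $F(u)$ from the origin, so the cone from the origin
over the area element has volume $\frac1nF(u)\,dA$. Since $v$ is constant on
rays,
$$
\int_KF(-v(\xi))\,d\xi=\frac1n\int_{\partial K}F(-u)\,dA=V_1(K,-K)\geq\vol(K).
$$
In case of equality $-K=cK+b$, and $c=1$ by comparison of volumes. Taking
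support functions, we get $F_-(w)=F(w)+b\cdot w$ for all $w$.
\end{proof}

\subsection{Metrics that differ by a $1$-form}

\begin{lemma}\label{closed}
If two Finsler metrics have the same oriented unparametrized geodesics and
their difference is a $1$-form $\beta$, then $\beta$ is closed.
\end{lemma}

\begin{proof}
The geodesics of a Finsler metric $F$, in any regular oriented
parametrization, solve the Euler-Lagrange equations of $F$. These equations
are linear in the Lagrangian, so the common geodesics also solve those of
$\beta=\sum b_i\,dx_i$, which read
$\sum_j(\partial_jb_i-\partial_ib_j)\dot x_j=0$. There is a geodesic through
every point in every direction, and hence $d\beta=0$.
\end{proof}

The geodesics of $F_-$ are those of $F$ traversed backwards. Thus $F$ is
geodesically reversible precisely when $F$ and $F_-$ have the same oriented
unparametrized geodesics.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
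\section{Zoll metrics and projective metrics}\label{Zoll-metrics}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We recall two standard facts~\cite[Sections~6.6 and~8.7]{BCS}. If all
geodesics extend indefinitely, then any two points are joined by a geodesic
(Hopf-Rinow). In particular, a Zoll manifold is the image of a closed ball
under the exponential map, and so it is compact. On a compact Finsler
manifold, every non-trivial free homotopy class of loops contains a closed
geodesic.

\begin{proof}[Proof of Theorem~\ref{Zoll}]
Let $\ell$ be the common length of the prime closed geodesics. The reverse of
a prime closed geodesic is another one, so it too has length $\ell$. In other
words,
\begin{equation}\label{orbit}
\int_0^\ell\bigl(F(-v(\phi_t\xi))-1\bigr)\,dt=0
\quad\text{for every }\xi\neq0 .
\end{equation}
Integrate over $D^*M$ and exchange the order of integration. Since $\phi_t$
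preserves $H$ and $dx\,d\xi$, the result is
$$
\ell\int_{D^*M}\bigl(F(-v(\xi))-1\bigr)\,dx\,d\xi=0 .
$$
By Lemma~\ref{average}, the function $\beta:=(F-F_-)/2$ is linear on almost
every tangent space and, by continuity, on all of them. It is therefore a
$C^k$ $1$-form, which is closed by Lemma~\ref{closed}.

Equation~\eqref{orbit} says that $\beta$ has zero integral over every closed
geodesic. Every loop is freely homotopic to a closed geodesic or to a point,
so $\beta=df$ for a $C^{k+1}$ function $f$. The reversible Finsler metric
$F^S:=(F+F_-)/2=F-df$ has the same geodesics as $F$ and gives closed curves
the same length. Hence it is Zoll.
\end{proof}

\subsection{Projective Finsler metrics}
For the rest of this section $M$ is $\RP^n$ or $S^n$.

\begin{proof}[Proof of the first part of Theorem~\ref{projective}]
The prime closed geodesics of a projective Finsler metric $F$ are the oriented
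lines. The connected group $SO(n+1)$ acts transitively on them, so any two
belong to a smooth one-parameter family of closed geodesics. Length is
constant in such a family because its first variation vanishes. Thus $F$ is
Zoll and geodesically reversible. By Theorem~\ref{Zoll}, $F=F^S+df$, and $F^S$
is projective because it has the same geodesics as $F$.
\end{proof}

This part needs Lemma~\ref{average} only for $n=2$. Indeed, a projective
metric restricts to a projective metric on each projective plane or great
$2$-sphere, and a function on $T_xM$ that is linear on every two-dimensional
subspace is linear. For $n=2$ the lemma is elementary. If
$h(\theta)=\sum c_me^{im\theta}$ is the support function of $K$, then
$dA=(h+h'')\,d\theta$ and Parseval's identity gives
\begin{align*}
V_1(K,-K)-\vol(K)
&=\frac12\int_0^{2\pi}\bigl(h(\theta+\pi)-h(\theta)\bigr)
   \bigl(h(\theta)+h''(\theta)\bigr)\,d\theta\\
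&=2\pi\sum_{m\ {\rm odd}}(m^2-1)|c_m|^2 .
\end{align*}
The sum is non-negative, and it vanishes only if the odd part of $h$ is a
linear combination of $\cos\theta$ and $\sin\theta$.

\subsection{Continuous projective metrics}
The words {\it short} and {\it near} will refer to the round metric $F_0$
of $M$.

\begin{definition}
Let $d:M\times M\to[0,\infty)$ be a continuous function that vanishes exactly
on the diagonal and satisfies the triangle inequality. It is a
{\sl continuous projective metric} if it is a length metric for which short
oriented line segments are shortest paths. That is, $d(x,y)$ is the infimum of
the $d$-lengths of the curves from $x$ to $y$, and $d(x,z)=d(x,y)+d(y,z)$
whenever $y$ lies on a sufficiently short segment $xz$.
\end{definition}

This covers the formulation of Hilbert's problem in which any two points are
joined by a segment along which $d$ is additive. For nearby points that
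segment must be the short one, because $d$ is bounded away from zero on pairs
of points at round distance $\pi/2$.

\begin{proof}[Proof of the second part of Theorem~\ref{projective}]
The group $G=SL(n+1,\R)$ acts on $M$ and takes lines to lines. Let $\rho$ be a
smooth probability density with respect to the Haar measure of $G$, supported
in a fixed compact neighborhood of the identity, and set
$$
d_\rho(x,y):=\int_Gd(gx,gy)\,\rho(g)\,dg .
$$
This function satisfies the triangle inequality and is additive on all
segments shorter than some $\varepsilon>0$ that does not depend on $\rho$. It
is smooth at pairs of distinct, non-antipodal points, because $G$ acts
transitively on these pairs and
$d_\rho(ax,ay)=\int_Gd(gx,gy)\rho(ga^{-1})\,dg$ is smooth in $a\in G$.

Write $r_z:=d_\rho(z,\cdot)$. In an affine chart, for $w\neq0$, $z\neq x$ near
$x$, and small $t>0$, we have
$$
d_\rho(x,x+tw)\geq r_z(x+tw)-r_z(x),
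$$
with equality if $z=x-sw$ for a small $s>0$. The case of equality shows that
the limit $L(x,w):=\lim_{t\downarrow0}d_\rho(x,x+tw)/t\geq0$ exists, and we
obtain
\begin{equation}\label{calibration}
L(x,w)\geq Dr_z(x)\,w,\quad\text{with equality if }z=x-sw .
\end{equation}
Thus $L$ is, on each tangent space, the maximum of the linear forms $Dr_z(x)$.
It is therefore independent of the chart, positively homogeneous, and convex.
The equality in~\eqref{calibration}, with $s$ held fixed locally, shows that
$L$ is smooth off the zero section.

Given a short segment $xy$, choose $z$ on its line slightly behind $x$ and
integrate~\eqref{calibration}. The integral of $L$ over the segment equals
$r_z(y)-r_z(x)=d_\rho(x,y)$, and its integral over any nearby curve from $x$
to $y$ is at least as large. Hence lines are extremals of $L$. Adding $F_0$
supplies strict positivity and the condition on the Hessian, so $L+F_0$ is a
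smooth projective Finsler metric.

By the first part of the theorem, $L(x,w)-L(x,-w)$ is an exact $1$-form.
Integrating it around a closed polygon $x_0,\dots,x_N=x_0$ with sides shorter
than $\varepsilon$ gives
$$
\sum_{i=0}^{N-1}\bigl(d_\rho(x_i,x_{i+1})-d_\rho(x_{i+1},x_i)\bigr)=0 .
$$
As the support of $\rho$ shrinks to the identity, $d_\rho$ tends to $d$, so
the same identity holds for $d$. We may therefore define $f(x)$ as the sum of
$d(x_i,x_{i+1})-d(x_{i+1},x_i)$ along any polygonal path with short sides from
a fixed base point to $x$. Then $f(y)-f(x)=d(x,y)-d(y,x)$ for nearby points,
and in particular $f$ is continuous.

Finally, let $x$ and $y$ be arbitrary. Summing over fine partitions, we see
that the length of any curve from $x$ to $y$ equals the length of its reverse
plus $f(y)-f(x)$. Taking the infimum over all such curves yields
$d(x,y)=d(y,x)+f(y)-f(x)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
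\section{Metrics whose integrals of motion are constant}\label{integrals}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Two metrics with the same geodesics determine a classical integral of motion
(see Tabachnikov~\cite{Tabachnikov}, \cite[Section~3]{AP21}, and
Bucataru~\cite{Bucataru}). In~\cite{AP21} it is used to compare areas of
hypersurfaces, which detect only the even part of the surface area measures of
the co-discs. We use it to compare the measures themselves.

\begin{proof}[Proof of Theorem~\ref{no-integrals}]
Let $STM$ be the manifold of oriented tangent directions. For $i=1,2$,
consider the map that sends $\xi\neq0$ to the direction of $v_i(\xi)$. It
restricts to a $C^1$ diffeomorphism from $\{H_i=1\}$ to $STM$, and it carries
the geodesic flow of $F_i$ to a local $C^1$ flow $\psi^i_t$ on $STM$ with
generator $X_i$. It carries the measure $dx\,d\xi$ on the co-disc bundle of
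$F_i$ to a $\psi^i_t$-invariant measure $\mu_i$.

In local coordinates $(x,u)\in\R^n\times S^{n-1}$, the computation of cone
volumes in Lemma~\ref{average} gives
$$
d\mu_i=\tfrac1nF_i(x,u)R_i(x,u)\,dx\,du .
$$
Here $R_i=dA/du$ is the reciprocal of the Gauss curvature of the boundary of
the co-disc at the point with normal $u$, a positive continuous function. It
follows that $\nu:=(F_1/F_2)\,d\mu_2/d\mu_1$ is a continuous function on $STM$
that equals $R_2/R_1$ in every chart.

The two flows run along the same curves, at unit speed for $F_1$ and $F_2$
respectively, so $X_2=(F_1/F_2)X_1$. For every compactly supported $C^1$
function $g$ on $STM$, the invariance of $\mu_2$ then gives
$$
\int(X_1g)\,\nu\,d\mu_1=\int X_2g\,d\mu_2=0 .
$$
Applying this to $g\circ\psi^1_t$ for small $t$, we find that
$\int(g\circ\psi^1_t)\,\nu\,d\mu_1$ is independent of $t$. Thus $\psi_t^1$
preserves $\nu\mu_1$ as well as $\mu_1$. Hence $\nu$ is an integral of motion,
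and by hypothesis $\nu=c^{n-1}$ for a constant $c>0$.

Replacing $F_1$ by $cF_1$ multiplies $R_1$ by $c^{n-1}$, so we may assume that
$R_1=R_2$. We finish with Minkowski's uniqueness argument. The co-discs $K_1$
and $K_2$ at a point $x$ satisfy
$$
V_1(K_1,K_2)=\frac1n\int_{S^{n-1}}F_2R_1\,du
=\frac1n\int_{S^{n-1}}F_2R_2\,du=\vol(K_2).
$$
By Theorem~\ref{Minkowski}, $\vol(K_2)\geq\vol(K_1)$, and by symmetry the two
volumes agree. Equality therefore holds in that theorem, and $K_2$ is a
translate of $K_1$. So $F_2-F_1$ is a $1$-form, which is closed by
Lemma~\ref{closed}.
\end{proof}

\begin{corollary}
The following statements hold for $C^2$ Finsler metrics in every dimension
$n\geq2$.
\begin{enumerate}
\item A geodesically reversible metric whose continuous integrals of motion
are all constant is a reversible metric plus a closed $1$-form.
\item A metric that has the geodesics of a complete hyperbolic metric of
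finite volume is a constant multiple of that metric plus a closed $1$-form.
\item If the two metrics in Theorem~\ref{no-integrals} are reversible, then
they are proportional.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), Theorem~\ref{no-integrals} gives $F_-=cF+\beta$. Comparing even parts
shows that $c=1$, and so $F=(F+F_-)/2-\beta/2$. In (2), the theorem applies
because the geodesic flow of the hyperbolic metric has a dense orbit. In (3),
$\beta=F_2-cF_1$ is both odd and even, so it vanishes.
\end{proof}

\end{document}
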